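# A short proof of the excluded apex-forest theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hodor, La, Micek and Rambaud proved that graphs excluding an apex-forest $X$ as a minor have layered pathwidth at most $2|V(X)|-3$. We give a simpler proof, quoting only Menger's theorem. It finds the minor without handling any decomposition, and it needs no theorem on rooted minors.

## 1. Introduction

Graphs are finite and simple. An *apex-forest* is a graph that can be made acyclic by deleting at most one vertex. A *model* of $F$ in $G$ assigns disjoint nonempty connected *branch sets* to the vertices of $F$, so that adjacent vertices get adjacent sets. A model exists exactly when $F$ is a minor of $G$.

A *path decomposition* of $G$ is a sequence of vertex sets, called *bags*, such that each vertex lies in a nonempty interval of bags and each edge has both ends in some bag. A *layering* partitions $V(G)$ into possibly empty layers $0,1,2,\dots$, so that the ends of each edge lie in equal or consecutive layers. The *width* of such a pair is the largest size of the intersection of a bag and a layer. The *layered pathwidth* $\operatorname{lpw}(G)$ is the least possible width.

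**Theorem** (Hodor, La, Micek and Rambaud [6]). *If $X$ is an apex-forest with at least two vertices and $G$ has no $X$ minor, then $\operatorname{lpw}(G)\le 2|V(X)|-3$.*

**Previous work.** Dujmović, Eppstein, Joret, Morin and Wood [5] first bounded $\operatorname{lpw}(G)$ by a function of $X$. The much shorter proof in [6] adapts the proofs by Diestel [4] and Seymour [8] of the excluded forest theorem of Bienstock, Robertson, Seymour and Thomas [1]. Claus, Hodor, Joret and Morin [3] have since obtained the optimal bound $|V(X)|-2$ for $|V(X)|\ge3$.

**What is new.** The contribution is the proof, which is complete in Section 2. The argument of [6] carries a partial ("focused") path decomposition through its induction. We use only a *sweep*: a sequence of vertex sets with small neighbourhoods that loses at most one *terminal* at each step. The sets need not be nested, and non-terminals may come and go freely. This has three consequences.

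- Lemma 12 of [6] rebuilds a decomposition along disjoint paths when a separation is moved back. Seymour [8] calls its unfocused version "the heart of the proof". For sweeps, moving back is allowed by definition.
- The rooted forest theorem [6, Theorem 7], with its additional application of Menger's theorem, is not needed. The unswept set becomes part of the apex.
- One exchange argument shows that a cheapest sweep is nested and has the connectivity needed for the recursion.

Section 3, which is not needed for the Theorem, recovers the rooted forest theorem and improves the bound to $|V(X)|-1$. We do not reach the optimal constant of [3]. The comparison above is with [6]; we have not compared details with the proof of that sharper bound.

**Borrowed ideas.** Growing a forest through extremal sets comes from [1, 4]. The uncrossing in Lemma 3 is the monotonicity argument of Bienstock and Seymour [2]. Leaf and Seymour [7] used the far side of a separation as an apex in order to bound treewidth. Building the layers one at a time follows [6].

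## 2. The proof

Delete one vertex of $X$ to obtain a forest $F$, and put $t=|V(F)|\ge1$. The required bound is $2t-1$. Order the vertices of $F$ as $x_1,\dots,x_t$ so that each has at most one earlier neighbour, and let $F_k=F[\{x_1,\dots,x_k\}]$.

Let $H$ be a graph. For $B\subseteq V(H)$, let $N(B)$ be the set of vertices outside $B$ with a neighbour in $B$. Put $N[B]=B\cup N(B)$ and $d(B)=|N(B)|=|N[B]|-|B|$. Since $N[A\cup B]=N[A]\cup N[B]$ and $N[A\cap B]\subseteq N[A]\cap N[B]$, we have

$$d(A\cup B)+d(A\cap B)\le d(A)+d(B).\tag{1}$$

Say that $B$ *carries* $F_k$ if $H-B$ contains a model of $F_k$ in which every branch set meets $N(B)$.

Menger's theorem says that the maximum number of disjoint paths between two vertex sets equals the minimum size of a vertex set meeting all such paths. One-vertex paths are allowed. We use it as follows.

**Lemma 1.** *Suppose that $A$ carries $F_k$, that $d(A)=k$, and that $B\subseteq A$. If $d(P)\ge k$ whenever $B\subseteq P\subseteq A$, then $B$ carries $F_k$.*

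*Proof.* Let $J=H[N[A]\setminus B]$, and let $Z$ meet every path of $J$ from $N(A)$ to $N(B)$. Let $P$ be the union of $B$ and the components of $J-Z$ that meet $N(B)$. Then $B\subseteq P\subseteq A$ and $N(P)\subseteq Z$, so $|Z|\ge k$. Hence $J$ has $k$ disjoint paths from $N(A)$ to $N(B)$.

As $|N(A)|=k$, each path and each branch set contains exactly one vertex of $N(A)$. The rest of each path lies in $A$ and so avoids the model. Add each path to the branch set that it meets. ∎

### Sweeps

Fix a set $S\subseteq V(H)$ of *terminals*. A *sweep* is a sequence $B_0,\dots,B_m$ of subsets of $V(H)$, with $m\ge1$ and $B_0=V(H)$, such that

$$d(B_{i-1})<t\quad\text{and}\quad |S\cap(B_{i-1}\setminus B_i)|\le1\qquad(1\le i\le m).$$

Think of $B_i$ as the part not yet swept. A set is *reachable* if it is the last term of a sweep. Clearly $V(H)$ is reachable. If $B$ is reachable, then so are:

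- **(R1)** every set containing $B\cap S$, by replacing the last term;
- **(R2)** every set $B\setminus\{v\}$, provided $d(B)<t$, by appending a term.

**Lemma 2.** *If $\emptyset$ is not reachable, then $F$ is carried by a set $B$ such that every component of $H[B]$ meets $S$.*

*Proof.* Call a set *$k$-minimal* if it is inclusion-minimal among the reachable sets $B$ with $d(B)\le k$. We show for $k=0,\dots,t$ that some $k$-minimal set carries $F_k$. For $k=0$ any $0$-minimal set will do, and one exists because $d(V(H))=0$.

Suppose that $k<t$ and that $B$ is $k$-minimal and carries $F_k$. By hypothesis $B\ne\emptyset$. If $x_{k+1}$ has a neighbour in $F_k$, choose $v\in B$ adjacent to that neighbour's branch set. Otherwise choose any $v\in B$.

The set $A=B\setminus\{v\}$ is reachable by (R2), so $d(A)>k$ by the minimality of $B$. Since $N(A)\subseteq N(B)\cup\{v\}$, these two sets are equal and $d(A)=k+1$. Thus $A$ carries $F_{k+1}$, with $\{v\}$ as the new branch set.

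Let $B'\subseteq A$ be $(k+1)$-minimal. Every $P$ with $B'\subseteq P\subseteq A$ is reachable by (R1) and is a proper subset of $B$, so $d(P)>k$. By Lemma 1, $B'$ carries $F_{k+1}$. This completes the induction.

Finally, let $B$ be a $t$-minimal set carrying $F$. If a component $K$ of $H[B]$ missed $S$, then $B\setminus K$ would be reachable by (R1). As $N(B\setminus K)\subseteq N(B)$, this would contradict minimality. ∎

**Lemma 3.** *If $\emptyset$ is reachable, then there is a sweep $B_0\supseteq\dots\supseteq B_m=\emptyset$. If moreover every component of $H$ meets $S$, the sweep can be chosen so that, for all $i$, every component of $H[B_i]$ and of $H-B_i$ meets $S$.*

*Proof.* Choose a sweep ending in $\emptyset$ that minimises $\sum_i d(B_i)$ and, subject to this, $\sum_i|B_i|$.

Suppose that $B_i\not\subseteq B_{i-1}$, so that $1<i<m$. By (1),

$$d(B_{i-1}\cup B_i)<d(B_{i-1})\qquad\text{or}\qquad d(B_{i-1}\cap B_i)\le d(B_i).$$

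In the first case replace $B_{i-1}$ by the union. In the second replace $B_i$ by the intersection, which is smaller. Neither change enlarges any difference $B_{j-1}\setminus B_j$, so we obtain a better sweep, a contradiction.

The second assertion holds by hypothesis for $i\in\{0,m\}$, so let $0<i<m$. If a component $K$ of $H[B_i]$ misses $S$, then replacing $B_i$ by $B_i\setminus K$ gives a better sweep. If a component $K$ of $H-B_i$ misses $S$, then it is not a component of $H$, so it meets $N(B_i)$. Since $N(B_i\cup K)=N(B_i)\setminus K$, replacing $B_i$ by $B_i\cup K$ gives a better sweep. ∎

### Layers

**Lemma 4.** *Let $G$ be a connected graph with no $X$ minor, and let $D\subsetneq V(G)$ be such that $G-D$ is connected. Then $G[D]$ has a path decomposition and a layering, of width at most $2t-1$, such that layer $0$ is empty and every vertex with a neighbour outside $D$ lies in layer $1$.*

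*Proof.* We use induction on $|D|$. If $D=\emptyset$, take one empty bag. Otherwise put $H=G[D]$ and $U=V(G)\setminus D$, and let $S$ be the set of vertices of $D$ with a neighbour in $U$. As $G$ is connected, every component of $H$ meets $S$. The symbols $N$ and $d$ still refer to $H$.

The empty set is reachable. Otherwise, take $B$ from Lemma 2. The set $U\cup B$ is connected, avoids the model of $F$, and is adjacent to all its branch sets. This gives an $X$ minor.

Take a sweep as in Lemma 3. For $1\le i\le m$ define

$$V_i=N[B_{i-1}]\setminus B_i,\qquad C_i=B_{i-1}\setminus(N[B_i]\cup S),\qquad W_i=V_i\setminus C_i.$$

These sets have three properties.

**(a)** *$(V_1,\dots,V_m)$ is a path decomposition of $H$, and $C_i$ is a subset of $V_i\setminus S$ that meets no other bag.*

For a vertex $x$, the condition $x\in N[B_{j-1}]$ holds on an initial segment of indices $j$, and $x\notin B_j$ holds on a final segment. So the bags containing $x$ form an interval, which is $\{i\}$ when $x\in C_i$. Each vertex or edge lies in $V_j$ for the first $j$ such that it is disjoint from $B_j$.

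**(b)** *$|W_i|\le2t-1$.*

Indeed, $W_i=N(B_{i-1})\cup N(B_i)\cup\big(S\cap(B_{i-1}\setminus B_i)\big)$, which has at most $(t-1)+(t-1)+1$ vertices.

**(c)** *$G-C_i$ is connected.*

Its vertex set is the union of $U\cup S$, $D\setminus B_{i-1}$ and $N[B_i]$. The first set is connected. By Lemma 3, every component of each of the other two meets $S$.

Since $C_i$ misses the nonempty set $S$, we have $|C_i|<|D|$. By (c) and induction, $G[C_i]$ has a path decomposition $(Y_1,\dots,Y_q)$ and a layering as in the statement. For each $i$, replace the bag $V_i$ by the sequence $W_i\cup Y_1,\dots,W_i\cup Y_q$. By (a), the result is a path decomposition of $H$.

Increase all layer numbers in each $C_i$ by one, and put all other vertices of $D$, including $S$, in layer $1$. An edge leaving $C_i$ ends in $W_i$ and so joins layers $2$ and $1$. Hence this is a layering. A bag $W_i\cup Y_j$ meets layer $1$ in $W_i$, and meets every other layer only within $Y_j$. By (b) and induction, the width is at most $2t-1$. ∎

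**Proof of the Theorem.** Path decompositions of the components can be concatenated, so assume that $G$ is connected and nonempty. Choose a vertex $u$ and apply Lemma 4 to $D=V(G)\setminus\{u\}$. Put $u$ in layer $0$ and in every bag. The width is at most $2t-1=2|V(X)|-3$. ∎

## 3. Two by-products

In a path decomposition of $H$, call a vertex *exposed* if it is a terminal or lies in more than one bag.

### The rooted forest theorem

The following statement is [6, Theorem 7]. Deleting the unexposed vertices from the bags gives the form $\operatorname{pw}(H,S)\le 2t-2$ used there.

**Proposition 5.** *If $H$ has no model of $F$ in which every branch set meets $S$, then $H$ has a path decomposition with at most $2t-1$ exposed vertices in each bag.*

*Proof.* Attach a new leaf $s'$ to each $s\in S$. Work in the resulting graph, with the set $S'$ of new leaves as terminals.

If $\emptyset$ is not reachable, the proof of Lemma 2 gives a $t$-minimal set $B$ carrying $F$, and then $d(B)=t$. By (R1), minimality and Lemma 1, the set $B\cap S'$ also carries $F$. As $N(B\cap S')\subseteq S$, every branch set meets $S$. Deleting the new leaves from the branch sets gives a forbidden model in $H$.

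So Lemma 3 gives a nested sweep ending in $\emptyset$. By the proofs of (a) and (b), its bags $V_i$ have at most $2t-1$ exposed vertices each. Replace each $s'$ by $s$. No count increases, because an $s$ lying in a bag without $s'$ was already exposed. ∎

### Halving the bound

**Proposition 6.** *Under the hypotheses of the Theorem, $\operatorname{lpw}(G)\le|V(X)|-1$.*

*Proof.* We prove Lemma 4 with $t$ in place of $2t-1$, keeping its notation $H,U,S$. For $B\supseteq B'$ put

$$W(B,B')=N(B)\cup N(B')\cup\big(S\cap(B\setminus B')\big).$$

Call a set *good* if it ends a chain $V(H)=B_0\supseteq\dots\supseteq B_m$ with $|W(B_{i-1},B_i)|\le t$ for all $i$.

We claim that every superset $P$ of a good set $B_m$ contains a good set $Q$ with $d(Q)\le d(P)$. Choose $Q$ with $B_m\subseteq Q\subseteq P$ and $d(Q)$ minimum, and add $Q$ to every term of the chain. The set $W(B_{i-1},B_i)$ is the disjoint union of

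$$N(B_i)\qquad\text{and}\qquad\big(N(B_{i-1})\cup(S\cap B_{i-1})\big)\setminus N[B_i].$$

Adding $Q$ can only shrink the second part. The first does not grow in size, since $d(B_i\cap Q)\ge d(Q)$ and (1) give $d(B_i\cup Q)\le d(B_i)$. This proves the claim.

The proof of Lemma 2 now works with "good" in place of "reachable". Deleting $v$ is a step with $W\subseteq N(B)\cup\{v\}$, deleting $K$ is a step with $W=N(B)$, and the claim supplies the inequality $d(P)>k$. As in Lemma 4, it follows that $\emptyset$ is good. Hence $H$ has a path decomposition $(V_i)$ with at most $t$ exposed vertices in each bag.

Choose such a decomposition with $\sum_i|V_i|$ minimum. Let $C_i$ and $W_i$ be the sets of unexposed and exposed vertices of $V_i$, respectively. Then (a) holds and $|W_i|\le t$.

For (c) we argue as in [6, Lemma 15]. Suppose that $G-C_i$ has a component $K$ not containing $U$. Then $K$ misses $S$, and all its outside neighbours lie in $C_i$. Some vertex of $K$ is adjacent to $C_i$, so it lies in $W_i\setminus S$ and hence in at least two bags. Delete $K$ from all bags and insert it into $V_i$ alone. This gives a path decomposition of smaller total size in which no bag gains an exposed vertex, a contradiction.

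The last two paragraphs of the proof of Lemma 4 now give width at most $t$. ∎
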